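\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\TS}{T\ltimes\mathcal S_r}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Invariant plurisubharmonic functions]{Invariant plurisubharmonic functions on Hermitian symmetric spaces and on spherical varieties}
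\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification:} 32M15, 32U05, 14M27}
\thanks{\emph{Key words:} Hermitian symmetric spaces, spherical varieties, plurisubharmonic functions}

\begin{abstract}
We remove the Stein assumption from the restriction theorem of Geatti and Iannuzzi for invariant plurisubharmonic functions on Hermitian symmetric spaces. We describe the image of the restriction map for every invariant domain. Among the domains equal to the interior of their closure, we determine those for which the map is bijective. We also prove a restriction theorem on every spherical $K^\C$-variety: a $K$-invariant function on an invariant open set is plurisubharmonic if and only if it is continuous and plurisubharmonic along the orbits of a maximal complex torus. This criterion fails on every non-spherical Stein $K$-manifold.
\end{abstract}

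\maketitle

\section{Introduction}

Let $M$ be an irreducible Hermitian symmetric space of non-compact type and rank $r$, with connected isotropy group $K$. A maximal polydisk $\Delta^r\subset M$ meets all $K$-orbits. So a $K$-invariant function on a $K$-invariant open set $D$ is determined by its values on $R:=D\cap\Delta^r$. These values are invariant under the group $\TS$ of rotations and permutations of the coordinates.

Write $P$ for the class of plurisubharmonic (psh) functions, and $P^\infty$, $P^+$, $P^{\infty,+}$ for those which are smooth, strictly psh, or both. Geatti and Iannuzzi (\cite{GeIa22}, Thm.\,4.13 of the arXiv version) proved that, \emph{if $D$ is Stein}, the restriction map
\begin{equation}\label{RES}
P^{*}(D)^K\longrightarrow P^{*}(R)^{\TS}
\end{equation}
is bijective for each of these four classes $P^*$. In this paper we first drop the assumption on $D$, and then replace $M$ by any spherical variety.

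Let $\sigma_1(z)\ge\dots\ge\sigma_r(z)\ge0$ be the moduli of the coordinates of a point of $K\cdot z\cap\Delta^r$, and set $p_j:=\sigma_1\cdots\sigma_j$. Write $w\preceq z$ if $p_j(w)\le p_j(z)$ for all $j$, with equality for $j=r$ when $M$ is of tube type. Call $D$ \emph{Schur complete} if $w\preceq z\in D$ implies $w\in D$. For an invariant function $u$ on $R$ put $\hat u(s):=u(e^{s_1},\dots,e^{s_r})$. Call $u$ \emph{Schur monotone} if
$$\frac{\partial\hat u}{\partial s_1}\ge\dots\ge\frac{\partial\hat u}{\partial s_r},\qquad\text{and also}\quad \frac{\partial\hat u}{\partial s_r}\ge0\ \text{ in the non-tube case,}$$
at all points with $s_1>\dots>s_r$ where $\hat u$ is finite and differentiable. One has (Thms.\,\ref{IMAGE} and \ref{ONTO}):

\begin{thmA}
Let $D$ be an arbitrary $K$-invariant open subset of $M$.
\begin{itemize}
\item[(i)] A $K$-invariant function $f$ on $D$ is psh if and only if $f|_R$ is psh and Schur monotone.
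\item[(ii)] If $D$ is Schur complete, then \eqref{RES} is bijective for all four classes. Every Stein $D$ is Schur complete.
\item[(iii)] If \eqref{RES} is bijective for one of the four classes, then $\inte\overline D$ is Schur complete.
\end{itemize}
\end{thmA}

Part (ii) contains the theorem of \cite{GeIa22}, and for $r\ge2$ it also applies to non-Stein domains (Ex.\,\ref{EXA}). When $D=\inte\overline D$, Schur completeness is necessary and sufficient for bijectivity. For other open sets a nowhere dense gap remains between (ii) and (iii), which we do not close (Rem.\,\ref{GAP}).

The space $M$ is an invariant domain in a spherical $K^\C$-module. Now let $K$ be any compact connected Lie group, let $G=K^\C$, and let $X$ be a spherical $G$-variety with open orbit $G/H$. In place of the polydisk we use all the orbits of a maximal torus $S^\C$, where $S\subset K$. A $K$-invariant function $f$ on $D\subset X$ induces an $H$-invariant function $\tilde f$ on an open subset $\widetilde D$ of the Riemannian symmetric space $K\backslash G$. Our second result (Thms.\,\ref{MAIN} and \ref{CONVERSE}) is the following.

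\begin{thmB}
Let $D$ be an arbitrary $K$-invariant open subset of a spherical variety $X$. For a $K$-invariant $f\colon D\to[-\infty,\infty)$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is psh;
\item[(b)] $f$ is continuous, and psh along every $S^\C$-orbit;
\item[(c)] $f$ is continuous, and convex along all curves $t\mapsto\exp(it\xi)\cdot x$, $\xi\in\kk$;
\item[(d)] $f$ is continuous, and $\tilde f$ is locally geodesically convex.
\end{itemize}
On every connected Stein $K$-manifold which is not spherical, some smooth $K$-invariant function satisfies {\rm(c)} but not {\rm(a)}.
\end{thmB}

As a consequence we classify the invariant Stein domains in all affine spherical homogeneous spaces (Cor.\,\ref{STEIN}).

\begin{corI}
If $G/H$ is affine and spherical, a $K$-invariant domain $D\subset G/H$ is Stein if and only if the components of $\widetilde D$ are geodesically convex.
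\end{corI}

It is classical that psh functions have the convexity property in (c), and that invariant Stein domains have a corresponding convexity (see \cite{Fel95}, \cite{Zho02}). Converses were known in cases with a flat slice. These include tori, complexified symmetric spaces (Lassalle \cite{Las78}, Azad and Loeb \cite{AzLo92}, Bielawski \cite{Bie04}), and Hermitian symmetric spaces (\cite{BeDa91}, \cite{GeIa22}). Delcroix \cite{Del20} expressed the curvature of invariant metrics on horosymmetric varieties through a function on such a slice. For trivial $H$, Fels \cite{Fel95} showed that a curvature condition has to be added to convexity. For smooth functions, the inequalities in Theorem A(i) can be read off \cite{GeIa22}, Prop.\,3.1. The products $p_j$ occur in the description of the hulls of $K$-orbits by Kaup and Zaitsev \cite{KaZa03}.

The proof of Theorem B uses no slice. The value of the moment map of $f$ at a point selects a parabolic subalgebra, along which convexity forces the Levi form to be non-negative. Sphericity makes this subalgebra span the tangent space at enough points (Prop.\,\ref{KEY}). The underlying link between spherical and coisotropic actions goes back to Huckleberry and Wurzbacher \cite{HuWu90}. Alexandrov's theorem then takes care of non-smooth functions, and a toroidal resolution gives continuity (Prop.\,\ref{CONT}). Theorem A is proved in Section \ref{HERM}, with the help of a formula for $p_j$ derived in the appendix.

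\section{Preliminaries}

Psh and convex functions take values in $[-\infty,\infty)$ and may be identically $-\infty$. Continuity refers to the topology of $[-\infty,\infty)$. We use three standard facts.

\begin{itemize}
\item[(F1)] A finite, locally geodesically convex function on a Riemannian manifold is locally \emph{semiconvex}, that is, the sum of a convex and a smooth function in local coordinates \cite{Ban79}. Local semiconvexity is preserved by pull-back under smooth maps.
\item[(F2)] A semiconvex function has a second order Taylor expansion almost everywhere. Its distributional Hessian is the sum of this pointwise Hessian and a positive semidefinite singular measure (\cite{EvGa15}, Ch.\,6). Hence it is psh if its pointwise Levi form is non-negative almost everywhere.
\item[(F3)] A continuous function on a normal complex space which is psh outside a nowhere dense analytic set is psh \cite{GrRe56}.
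\end{itemize}

Let $K$ be a compact connected Lie group, $G=K^\C$, and fix an invariant inner product on $\kk$. If $K$ acts holomorphically on a complex manifold $(X,J)$, then $\eta=a+ib\in\g$, with $a,b\in\kk$, induces the vector field $\eta\cdot x=a\cdot x+J(b\cdot x)$. We write $\kk_x$ for the isotropy algebra at $x$. A connected $X$ is \emph{spherical} if $\bb\cdot x=T_xX$ for some $x$ and some Borel subalgebra $\bb$. A \emph{spherical variety} is a normal $G$-variety on which a Borel subgroup has a dense orbit.

A $K$-invariant function $f$ on $D$ is \emph{orbit convex} if, for all $x$ and all $\xi\in\kk$, the function $t\mapsto f(\exp(it\xi)\cdot x)$ is convex on every interval on which it is defined. Since $f(\exp(\zeta\xi)\cdot x)$ depends only on $\operatorname{Im}\zeta$, invariant psh functions are orbit convex.

Let $X_0=G\cdot x_0\cong G/H$ be the open orbit of a spherical variety. Set
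$$\widetilde D:=\{Kg\in K\backslash G:\ g\cdot x_0\in D\},\qquad \tilde f(Kg):=f(g\cdot x_0).$$
The space $K\backslash G$ is a Hadamard manifold, on which $G$ acts from the right by isometries. Its geodesics are the curves $t\mapsto K\exp(it\xi)g$. So $f$ is orbit convex on $D\cap X_0$ if and only if $\tilde f$ is locally convex. In that case, on every geodesic ball in $\widetilde D$ the function $\tilde f$ is either finite or identically $-\infty$.

\begin{lem}\label{TOROIDAL}
Every spherical variety $X$ admits a proper surjective $G$-morphism $X'\to X$, where $X'$ is smooth and has the following property. For each $x\in X'$ there are $\eta\in\g$ and a holomorphic map $\kappa\colon\C^m\to X'$ with $\kappa(0)=x$ such that
\begin{itemize}
\item[(i)] $\exp(\theta\eta)\cdot\kappa(v)=\kappa(e^{i\theta}v)$ for $\theta\in\R$ and $v\in\C^m$;
\item[(ii)] the map $(g,v)\mapsto g\cdot\kappa(v)$ is a submersion at $(e,0)$.
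\end{itemize}
\end{lem}

\begin{proof}
Let $X'\to X$ be a smooth toroidal resolution (\cite{Tim11}, \S29). By the local structure theorem (\cite{Tim11}, Thm.\,29.1), there are a parabolic subgroup with Levi decomposition $UL$ and an $L$-stable subvariety $Z\subset X'$ with the following properties. The map $U\times Z\to X'$ is an open embedding, $Z$ meets every $G$-orbit, and $Z$ is a toric variety under a quotient torus of $L$.

The assertion is stable under translation by $G$, so we may assume $x\in Z$. As $Z$ is smooth, $x=(0,c)$ in a toric chart $\C^m\times(\C^*)^l$. Put $\kappa(v)=(v,c)$, and let $\eta$ be a lift to the Lie algebra of $L$ of the generator of the scalar rotations of $\C^m$.
\end{proof}

Now let $M$ be as in the introduction, realized as a circular convex domain in the Hermitian Jordan triple $V$. The group $K$ acts linearly, and $V$ is a spherical $G$-module. A frame $e_1,\dots,e_r$ spans a subspace $\C^r$ with $M\cap\C^r=\Delta^r$, on which $\TS$ acts through elements of $K$. For the following facts see \cite{Loo77} and \cite{FaKo90}. Items (J2) and (J3) come from the joint Peirce decomposition.

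\begin{itemize}
\item[(J1)] Every $z\in V$ is $K$-conjugate to a unique vector $\sum\sigma_j(z)e_j$ with $\sigma_1\ge\dots\ge\sigma_r\ge0$. The \emph{singular values} $\sigma_j$ are continuous, $M=\{\sigma_1<1\}$, and $\|z\|^2=\sum\sigma_j(z)^2$ defines a Hermitian norm.
\item[(J2)] For $j<r$ there is a linear map $\iota$ from the complex symmetric $2\times2$ matrices to $V$, sending the diagonal matrix units to $e_j,e_{j+1}$, such that the singular values of $\iota(A)+\sum_{i\ne j,j+1}z_ie_i$ are those of $A$ together with the $|z_i|$.
\item[(J3)] In the non-tube case there is $e_0\in V$ such that the singular values of $\zeta e_0+\sum_{i=1}^r z_ie_i$ are $|z_1|,\dots,|z_{r-1}|$ and $(|z_r|^2+|\zeta|^2)^{1/2}$.
\end{itemize}

The relation $\preceq$ is defined on all of $V$, and it is closed. Call $z$ \emph{regular} if $\sigma_1(z)>\dots>\sigma_r(z)>0$. Regular points are dense.

\begin{lem}\label{APPROX}
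Let $w\preceq z$ and let $N$ be a $K$-invariant neighbourhood of $z$. Then every regular $w'$ close enough to $w$ satisfies $w'\preceq z'$ for some regular $z'\in N$.
\end{lem}

\begin{proof}
For small $\delta>0$ the point $z''$ with singular values $\sigma_j(z)+(r+1-j)\delta$ is regular and lies in $N$. For $w'$ near $w$ one has $p_j(w')<p_j(z'')$ for all $j$. In the non-tube case take $z'=z''$.

In the tube case, obtain $z'$ from $z''$ by lowering the last singular value to $p_r(w')/p_{r-1}(z'')$, where $p_0=1$. Then $z'$ is regular and $w'\preceq z'$. As $w'\to w$, the new singular value tends to $p_r(z)/p_{r-1}(z'')$, which tends to $\sigma_r(z)$ as $\delta\to0$. So $z'\in N$ if $\delta$ is small and $w'$ is close to $w$.
\end{proof}

\section{The Levi form and the moment map}

Let $K$ act holomorphically on a complex manifold $X$. Let $f$ be a smooth function, defined near $x$ and annihilated by the vector fields of $\kk$. Put $d^cf=df\circ J$. The Levi form $h_f(v,w):=-dd^cf(v,Jw)$ is symmetric and $J$-invariant, and we write $h_f(v)$ for $h_f(v,v)$. Define the moment map $\mu$, with values in $\kk$, by
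$$\langle\mu(y),b\rangle=\mu^b(y):=d^cf(b\cdot y).$$
Set $\lambda:=\mu(x)$. Cartan's formula (cf. \cite{HeSc07}, Lemma 7.1) and the equivariance of $\mu$ give, for $v\in T_xX$ and $a,b\in\kk$,
\begin{equation}\label{DMU}
d\mu^b(v)=h_f(v,Jb\cdot x),\qquad d\mu^b(a\cdot x)=-\langle\lambda,[a,b]\rangle .
\end{equation}
Taking $v=Jb\cdot x$ yields
\begin{equation}\label{SECOND}
h_f(b\cdot x)=\frac{d^2}{dt^2}\Big|_{t=0}f(\exp(itb)\cdot x).
\end{equation}
Thus a smooth invariant function is orbit convex if and only if its Levi form is non-negative on the tangent spaces of the $K$-orbits.

Let $\q_\lambda\subset\g$ be the sum of the eigenspaces of $-i\operatorname{ad}\lambda$ with non-negative eigenvalues. It is a parabolic subalgebra. Its Levi factor is $\kk_\lambda^\C$, where $\kk_\lambda$ is the centralizer of $\lambda$ in $\kk$.

\begin{lem}\label{PARABOLIC}
Assume that $h_f$ is positive definite on $\kk\cdot x$. Then
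\begin{itemize}
\item[(i)] $h_f\ge0$ on $\q_\lambda\cdot x$;
\item[(ii)] $d\mu(\q_\lambda\cdot x)=d\mu(T_xX)=\kk_x^\perp$. In particular $T_xX=\q_\lambda\cdot x+\ker d\mu_x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta=a+ib\in\q_\lambda$, and let $a_c+ib_c$ be its component with eigenvalue $c\ge0$. Then $[\lambda,a_c]=-cb_c$. The $b_c$ are mutually orthogonal, since they lie in distinct eigenspaces of $(\operatorname{ad}\lambda)^2$. Hence
$$\beta:=-\langle\lambda,[a,b]\rangle=-\langle[\lambda,a],b\rangle=\textstyle\sum_c c\,|b_c|^2\ge0 .$$
By \eqref{DMU},
$$h_f(\eta\cdot x)=h_f(a\cdot x)+h_f(b\cdot x)+2\beta,\qquad d\mu^b(\eta\cdot x)=h_f(b\cdot x)+\beta .$$
The first identity proves (i).

As $\q_\lambda+\overline{\q_\lambda}=\g$, every $b\in\kk$ is the imaginary part of some $\eta\in\q_\lambda$. If $b$ is orthogonal to $d\mu(\q_\lambda\cdot x)$, the second identity gives $h_f(b\cdot x)=0$, so $b\in\kk_x$. Conversely, by \eqref{DMU} every $b\in\kk_x$ is orthogonal to $d\mu(T_xX)$. This proves (ii).
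\end{proof}

\begin{prop}\label{KEY}
Let $X$ be a smooth spherical variety, and assume that the $K$-orbits have constant dimension near $x$. If $h_f$ is positive definite on $\kk\cdot x$, then $h_f\ge0$ on $T_xX$.
\end{prop}

\begin{proof}
Near $x$ the spaces $\kk\cdot y$ form a vector bundle, so $h_f$ is positive definite on each of them. By Lemma \ref{PARABOLIC}(ii), $\mu$ has constant rank near $x$. Hence $Z:=\mu^{-1}(\lambda)$ is a submanifold near $x$, with $T_xZ=\ker d\mu_x$.

Let $Q\subset G$ be the parabolic subgroup with Lie algebra $\q_\lambda$. It contains a Borel subgroup, so it has an open dense orbit $O$ in $X$. By Lemma \ref{PARABOLIC}(ii), the action map $Q\times Z\to X$ is a submersion at $(e,x)$. Therefore, for every neighbourhood $Z'$ of $x$ in $Z$, the set $Q\cdot Z'$ has interior points and meets $O$. As $O$ is $Q$-stable, $Z'$ itself meets $O$.

We obtain points $z_n\to x$ with $\mu(z_n)=\lambda$ and $\q_\lambda\cdot z_n=T_{z_n}X$. Lemma \ref{PARABOLIC}(i), applied at $z_n$, gives $h_f\ge0$ on $T_{z_n}X$. The claim follows by continuity.
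\end{proof}

\section{$K$-invariant psh functions vs. orbit convex functions}

We begin with continuity, which on $M$ was observed in \cite{GeIa22}.

\begin{prop}\label{CONT}
A $K$-invariant psh function $f$ on an invariant open subset $D$ of a spherical variety is continuous.
\end{prop}

\begin{proof}
A proper surjection is a quotient map, so we may replace $X$ by the variety $X'$ of Lemma \ref{TOROIDAL}. Since $f$ is upper semicontinuous, it suffices to exclude a sequence $y_n\to x$ in $D$ with $f(y_n)\le c<f(x)$ for some $c\in\R$.

Choose $\rho>0$ and $C\in\R$ such that $\exp(i\xi)\cdot y\in D$ and $f(\exp(i\xi)\cdot y)\le C$ whenever $|\xi|\le\rho$ and $y$ is near $x$. Fix $\delta\in(0,1)$ with $c':=(1-\delta)c+\delta C<f(x)$. The set $N:=K\exp\{i\xi:|\xi|<\delta\rho\}$ is a neighbourhood of $e$ in $G$. By invariance and orbit convexity,
$$f\le c'\quad\text{on }N\cdot y_n,\ \text{ for large }n.$$

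Let $\kappa$ and $\eta$ be as in Lemma \ref{TOROIDAL}. Write $y_n=g_n\cdot\kappa(v_n)$ with $g_n\to e$ and $v_n\to0$. There is $\theta_0\in(0,\pi)$ such that $\exp(\theta\eta)g_n^{-1}\in N$ for $|\theta|\le\theta_0$ and large $n$. For these $\theta$ and $n$ we get $f(\kappa(e^{i\theta}v_n))\le c'$. The submean value inequality on the disc $\zeta\mapsto\kappa(\zeta v_n)$ gives
$$f(x)\le\frac{\theta_0}{\pi}\,c'+\Big(1-\frac{\theta_0}{\pi}\Big)\sup_{|\zeta|=1}f(\kappa(\zeta v_n)).$$
The upper limit of the supremum is at most $f(x)$. Hence $f(x)\le c'$, a contradiction.
\end{proof}

\begin{theorem}\label{MAIN}
Let $D$ be a $K$-invariant open subset of a spherical variety $X$. For a $K$-invariant function $f$ on $D$, conditions {\rm(a)--(d)} of Theorem B are equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{CONT} gives (a)$\Rightarrow$(b). Condition (b) gives convexity along the flows of $i\xi$ for $\xi$ in the Lie algebra of $S$. Every element of $\kk$ is conjugate to such a $\xi$, so (c) follows by invariance. Clearly (c)$\Rightarrow$(d).

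Assume (d). By (F3) it is enough to prove that $f$ is psh on $D\cap X_0$. So we may suppose that $X=G/H$ and that $f$ is finite and orbit convex.

We may also suppose that $X$ carries a smooth invariant strictly psh function $\psi$. Indeed, by Chevalley's theorem $G/H$ is the orbit of a point $[v]$ in the projective space of a $G$-module. The cone $\widehat X=(G\times\C^*)\cdot v$ is a $\C^*$-bundle over $X$, and it is homogeneous and spherical under $G\times\C^*$. The pull-back of $f$ is invariant and orbit convex for $K\times S^1$, and it is psh if and only if $f$ is. On $\widehat X$ take for $\psi$ the square of an invariant Hermitian norm.

By (F1), $f$ is locally semiconvex. The $K$-orbits have maximal dimension outside a proper real analytic subset, which has measure zero. Near any other point choose real coordinates $(y',y'')$ in which the orbits are locally given by $y''=\mathrm{const}$. Then $f$ is a semiconvex function of $y''$ alone. By (F2), for almost every $x$ there is a quadratic polynomial $\varphi(y'')$ with
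$$f(y)-\varphi(y'')=o(|y-x|^2).$$
The function $\varphi$ is smooth and annihilated by $\kk$. Orbit convexity of $f$ and \eqref{SECOND} show that $h_\varphi\ge0$ on $\kk\cdot x$. For $\varepsilon>0$, Proposition \ref{KEY} applies to $\varphi+\varepsilon\psi$ and gives $h_\varphi+\varepsilon h_\psi\ge0$ on $T_xX$. Letting $\varepsilon\to0$, we see that the pointwise Levi form of $f$ is non-negative at $x$. By (F2), $f$ is psh.
\end{proof}

In particular, for $D\subset G/H$ the map $f\mapsto\tilde f$ is a bijection from $P(D)^K$ onto the continuous, $H$-invariant, locally convex functions on $\widetilde D$.

\begin{cor}\label{STEIN}
Let $G/H$ be affine and spherical. A $K$-invariant domain $D\subset G/H$ is Stein if and only if every component $C$ of $\widetilde D$ is geodesically convex.
\end{cor}

\begin{proof}
Let $D$ be Stein, with a smooth invariant psh exhaustion $f$. The pairs of points of $C$ whose geodesic segment lies in $C$ form a non-empty open subset of $C\times C$. On such a segment $\tilde f$ is bounded by its values at the ends, and the sublevel sets of $\tilde f$ are closed in $K\backslash G$. So this subset is also closed, and $C$ is convex.

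Conversely, let $C$ be convex. It is stable under the identity component $H^0$, so it corresponds to an invariant open set $D_C$ in the affine spherical variety $G/H^0$. The distance from $\overline C$ is convex and $H^0$-invariant. By Theorem \ref{MAIN} it defines a continuous psh function $d$ on $G/H^0$, so the sets $\{d<\varepsilon\}$ are Stein.

Moreover $C=\inte\overline C$. Indeed, for $p\in\inte\overline C$ both $C$ and its geodesic reflection in $p$ are open and dense near $p$, so $p$ is the midpoint of two points of $C$. Hence $D_C$ is the interior of $\bigcap_{\varepsilon>0}\{d<\varepsilon\}$, and it is Stein. The preimage of $D$ under the finite covering $G/H^0\to G/H$ is the disjoint union of the $D_C$. So $D$ is locally Stein in $G/H$, hence Stein by the Docquier--Grauert theorem \cite{DoGr60}.
\end{proof}

The next result shows that sphericity cannot be weakened. It applies to every connected Stein $K$-manifold.

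\begin{theorem}\label{CONVERSE}
Let $X$ be a connected complex $K$-manifold carrying a smooth invariant strictly psh function $\psi$. If $X$ is not spherical, then there is a smooth, $K$-invariant, orbit convex function on $X$ which is not psh.
\end{theorem}

\begin{proof}
Let $h=h_\psi$, and let $\mu$ be the moment map of $\psi$. Choose $x$ on a principal orbit such that $\dim\kk_{\mu(y)}$ is constant near $x$. Put $\lambda=\mu(x)$, and let $E$ be the $h$-orthogonal complement of $\kk\cdot x$. By \eqref{DMU}, $\ker d\mu_x=JE$.

We claim that $JE\not\subset\kk\cdot x$. Suppose otherwise. By \eqref{DMU}, $d\mu(a\cdot x)=0$ forces $a\in\kk_\lambda$. So $\ker d\mu_x\subset\kk_\lambda\cdot x$, and Lemma \ref{PARABOLIC} gives $\q_\lambda\cdot x=T_xX$.

Let $\lambda(t)$ be the image under $\mu$ of a curve through $x$, and let $a,b\in\kk_\lambda$. As the centralizers have constant dimension, $a$ extends to a smooth curve $a(t)\in\kk_{\lambda(t)}$. Differentiating $[\lambda(t),a(t)]=0$ and pairing with $b$ gives $\langle\lambda'(0),[a,b]\rangle=0$. Since $d\mu(T_xX)=\kk_x^\perp$, it follows that $[\kk_\lambda,\kk_\lambda]\subset\kk_x$. Hence $\bb\cdot x=\q_\lambda\cdot x=T_xX$ for any Borel subalgebra $\bb\subset\q_\lambda$. This contradiction proves the claim.

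Choose a unit vector $v_0\in E$ with $Jv_0\notin\kk\cdot x$. The orbit of $x$ being principal, there is a smooth invariant function $\ell$ near it with $\ell(x)=0$ and $d\ell_x=h(v_0,\cdot)$. Put $n(v):=d\ell(v)^2+d\ell(Jv)^2$. Then $n(v_0)=1$. For $v\in\kk\cdot x$ one has $n(v)=h(Jv_0,v)^2\le c\,h(v)$ with a constant $c<1$. So there are $\tau>1$, $\delta>0$ and an invariant neighbourhood $N$ of $x$ such that
$$\tau n\le(1-\delta)h\quad\text{on }\kk\cdot y,\ \text{ for all }y\in N.$$
Let $0\le\chi\le1$ be smooth and invariant, with compact support in $N$ and $\chi(x)=1$. For $f:=\psi+\tau\varepsilon^2\chi\cos(\ell/\varepsilon)$ one has
$$h_f=h-\tau\chi\cos(\ell/\varepsilon)\,n+O(\varepsilon),$$
where the error is uniform and supported in $\supp\chi$. For small $\varepsilon$ the form $h_f$ is positive on every $\kk\cdot y$, so $f$ is orbit convex. But $h_f(v_0)=1-\tau+O(\varepsilon)<0$.
\end{proof}

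\begin{remark}
By Akhiezer and Heinzner \cite{AkHe04}, a spherical Stein manifold is an invariant domain in an affine spherical variety. So the equivalence of (a) and (c) holds on a connected Stein $K$-manifold if and only if the manifold is spherical.
\end{remark}

\section{$K$-invariant psh functions vs. Schur monotone functions}\label{HERM}

We return to Hermitian symmetric spaces. Here $D$ may be any $K$-invariant open subset of $V$, and $R=D\cap\C^r$. Restriction is a bijection from the $K$-invariant functions on $D$ onto the $\TS$-invariant functions on $R$. In both directions it preserves continuity, by (J1), and smoothness, by \cite{Dad82}. A function $f$ is strictly psh if locally $f-\varepsilon\|z\|^2$ is psh for some $\varepsilon>0$. In particular $P^{\infty,+}=P^\infty\cap P^+$.

Set $\Omega:=\{s\in\R^r:(e^{s_1},\dots,e^{s_r})\in R\}$ and $\mathcal C:=\{s_1>\dots>s_r\}$. We write $s(z):=(\log\sigma_j(z))_j$ and use the linear coordinates
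$$t_j:=s_1+\dots+s_j,\qquad\text{so that}\quad t_j(s(z))=\log p_j(z).$$
Then $\partial_{t_j}=\partial_{s_j}-\partial_{s_{j+1}}$ for $j<r$, and $\partial_{t_r}=\partial_{s_r}$. Let $I=\{1,\dots,r-1\}$ in the tube case and $I=\{1,\dots,r\}$ otherwise. Schur monotonicity means that $\partial_{t_j}\hat u\ge0$ on $\Omega\cap\mathcal C$ for $j\in I$, wherever $\hat u$ is finite and differentiable. For regular points, $w\preceq z$ means that $s(w)$ arises from $s(z)$ by lowering the coordinates $t_j$ with $j\in I$.

\begin{theorem}\label{IMAGE}
A $K$-invariant function $f$ on $D$ is psh if and only if $u:=f|_R$ is psh and Schur monotone.
\end{theorem}

\begin{proof}
Let $f$ be psh. Then so is $u$. Let $\hat u$ be finite and differentiable at $s\in\Omega\cap\mathcal C$, and put $z=\sum e^{s_i}e_i$. For $j\in I$ we construct a holomorphic disc $\gamma$ with $\gamma(0)=z$ such that, for small $\zeta\neq0$,
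$$p_j(\gamma(\zeta))>p_j(z),\qquad p_i(\gamma(\zeta))=p_i(z)\quad(i\ne j).$$
By the maximum principle $f(\gamma(\zeta_n))\ge f(z)$ along a sequence of non-zero $\zeta_n\to0$. This gives $\partial_{t_j}\hat u(s)\ge0$.

For $j=r$ take $\gamma(\zeta)=z+\zeta e_0$, as in (J3). For $j<r$ put $a=e^{s_j}$ and $b=e^{s_{j+1}}$, and apply (J2) to
$$A(\zeta)=\begin{pmatrix}a&\zeta\\ \zeta&b+\zeta^2/a\end{pmatrix}.$$
The product of its singular values is $ab$. The sum of their squares is
$$a^2+2|\zeta|^2+|b+\zeta^2/a|^2\ \ge\ a^2+b^2+2(1-b/a)|\zeta|^2 .$$
As $b<a$, the larger singular value exceeds $a$ for $\zeta\ne0$, as required.

Conversely, let $u$ be psh and Schur monotone. By Proposition \ref{CONT} for the toric variety $\C^r$, the function $u$ is continuous, and hence so is $f$. Let $z\in D$ with $\sigma_r(z)>0$ and $f(z)>-\infty$. Then $\hat u$ is finite and convex near $s(z)$. Choose a subgradient $m$ of $\hat u$ at $s(z)$ which is a limit of gradients at points of $\mathcal C$. Write $\langle m,s\rangle=\sum c_jt_j$. Then $c_j\ge0$ for $j\in I$, and for $w$ near $z$
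$$f(w)\ \ge\ f(z)+\textstyle\sum_j c_j\big(\log p_j(w)-\log p_j(z)\big).$$
By Lemma \ref{MINORS} the right-hand side is psh near $z$, and it equals $f$ at $z$. So $f$ satisfies the submean value inequality on small circles centred at $z$. Thus $f$ is psh outside the analytic set $\{p_r=0\}$, and on all of $D$ by (F3).
\end{proof}

Applying the theorem locally to $f-\varepsilon\|z\|^2$, one obtains the image of \eqref{RES} for the strict classes as well.

\begin{theorem}\label{ONTO}
Let $D$ be a $K$-invariant open subset of $V$.
\begin{itemize}
\item[(i)] If $D$ is Schur complete, then \eqref{RES} is bijective for all four classes.
\item[(ii)] If $D$ is Stein, then it is Schur complete.
\item[(iii)] If every function in $P^{\infty,+}(R)^{\TS}$ is the restriction of a $K$-invariant psh function, then $\inte\overline D$ is Schur complete.
\end{itemize}
\end{theorem}

Since $P^{\infty,+}$ is contained in each of the four classes, this completes the proof of Theorem A.

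\begin{proof}
(i) Let $s\in\Omega\cap\mathcal C$ and $z=\sum e^{s_i}e_i$. Let $u$ be invariant, and psh near the set $\{w\in\C^r:w\preceq z\}$. We check the monotonicity inequalities at $s$.

For $j<r$, let $s'$ be obtained from $s$ by exchanging $s_j$ and $s_{j+1}$. The segment $[s',s]$ corresponds to points $w\preceq z$. On it $\hat u$ is convex, with equal values at the ends. So $\partial_{t_j}\hat u(s)\ge0$. In the non-tube case the disc $\{(z_1,\dots,z_{r-1},\zeta z_r):|\zeta|\le1\}$ also consists of points $w\preceq z$. On it $u$ is radial and subharmonic, hence non-decreasing in $|\zeta|$. So $\partial_{t_r}\hat u(s)\ge0$. Together with Theorem \ref{IMAGE}, this settles the classes $P$ and $P^\infty$.

Now let $u$ be strictly psh, and let $C\subset D$ be a compact invariant neighbourhood of a given point. The set $\widehat C:=\{w:w\preceq z\text{ for some }z\in C\}$ is compact and contained in $D$. For small $\varepsilon$ the function $u-\varepsilon\|z\|^2$ is psh near $\widehat C\cap\C^r$. By the above it is Schur monotone on $\inte C\cap\C^r$. By Theorem \ref{IMAGE} its invariant extension is psh on $\inte C$. This settles $P^+$ and $P^{\infty,+}$.

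\smallskip
(ii) Let $f$ be a smooth invariant psh exhaustion of $D$, and $u=f|_R$. Let $w\preceq z$ be regular, with $z\in D$. By Theorem \ref{IMAGE}, $\hat u$ is non-increasing along the segment from $s(z)$ to $s(w)$, for as long as the segment stays in $\Omega$. Since $\{f\le f(z)\}$ is compact, the segment never leaves $\Omega$. So $w\in D$ and $f(w)\le f(z)$. For arbitrary $w\preceq z\in D$, Lemma \ref{APPROX} now shows that $w$ is a limit of points of the compact set $\{f\le f(z)+1\}$. Hence $w\in D$.

\smallskip
(iii) The main step is the following claim.

\smallskip
\emph{If $x\in\Omega\cap\mathcal C$, and $y\in\mathcal C$ arises from $x$ by lowering one coordinate $t_j$ with $j\in I$, then $y\in\overline\Omega$.}

\smallskip
Suppose that $y\notin\overline\Omega$. Use the maximum norm in the coordinates $t=(t_j,t')$. Choose $\delta>0$ such that the open cube $B$ with centre $y$ and radius $\delta$ misses $\Omega$, and the closed $\delta$-neighbourhood of $[y,x]$ lies in $\mathcal C$. Put $\varphi:=\beta(t_j)\chi(t')$, where $\beta$ and $\chi$ are smooth and satisfy the following conditions.
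\begin{itemize}
\item $\chi\ge0$ has compact support in $\{|t'-t'(y)|<\delta\}$, and $\chi(t'(y))=1$.
\item $\beta$ has compact support in $(t_j(y)-\delta,\,t_j(x)+\delta)$, is convex on $[t_j(y)+\delta,\infty)$, and has $\beta'(t_j(x))<0$.
\end{itemize}
Let $\nu:=\sum e^{2s_i}$, which represents $\|z\|^2$. Multiplying $\beta$ by a large constant, we arrange that $\partial_{t_j}(\nu+\varphi)(x)<0$. On the compact set $\Sigma:=\supp\varphi\setminus B$ one has $\partial_{t_j}^2(\nu+\varphi)>0$.

The function $\Phi:=\sum_{i\ne j}p_i^2$ is invariant and psh on $\C^r$, since $p_i$ is a maximum of moduli of monomials there. On $\mathcal C$ one has $\hat\Phi=\sum_{i\ne j}e^{2t_i}$. Its Hessian is semidefinite with kernel $\R\,\partial_{t_j}$, and $\partial_{t_j}\hat\Phi=0$. By compactness, for large $L$ the function $\nu+\varphi+L\hat\Phi$ has positive definite Hessian on $\Sigma$. Its $t_j$-derivative at $x$ is negative.

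Let $\Phi_\varepsilon$ be the convolution of $\Phi$ with a radial mollifier on $\C^r$. It is smooth, invariant and psh, and it converges to $\Phi$ in $C^2$ on compact sets of regular points. So both properties persist when $\Phi$ is replaced by $\Phi_\varepsilon$, for small $\varepsilon$. Regard $\varphi$ as a smooth $\TS$-invariant function on $\C^r$, and set
$$u:=\|z\|^2+\varphi+L\Phi_\varepsilon .$$
Outside the support of $\varphi$ this function is strictly psh. It is also strictly psh on the rest of $R$, because $\Omega\cap\supp\varphi\subset\Sigma$. But $\partial_{t_j}\hat u(x)<0$. By Theorem \ref{IMAGE} this contradicts the hypothesis, and the claim is proved.

By translating $x$ and $y$ together and passing to the limit, the claim extends to all $x\in\overline\Omega\cap\mathcal C$. Now let $w\preceq z$ be regular, with $z\in\overline D$. Subdivide the segment from $s(z)$ to $s(w)$ finely. Each piece can then be replaced by successive moves inside $\mathcal C$, each lowering one $t_j$ with $j\in I$. Hence $w\in\overline D$.

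Finally let $w\preceq z\in\inte\overline D$ be arbitrary. By Lemma \ref{APPROX}, all regular points near $w$ lie in $\overline D$. Therefore $w\in\inte\overline D$.
\end{proof}

\begin{exa}\label{EXA}
Let $r\ge2$. The domain
$$D=\{\sigma_1<1/4\}\cup\{\sigma_1<1/2,\ \sigma_1\sigma_2<1/100\}$$
is Schur complete, so \eqref{RES} is bijective. It is not Stein. Indeed, its intersection with the $(z_1,z_2)$-plane is a connected Reinhardt domain which contains $(0.24,0.24)$ and $(0.49,0.01)$, but not their geometric mean.

In contrast, the shell $\{1/2<\sigma_1<3/4\}$ is the interior of its closure and is not Schur complete. So \eqref{RES} is not surjective for any of the four classes, although $R$ is connected.
\end{exa}

\begin{remark}\label{GAP}
In Theorem \ref{ONTO}(iii) one cannot replace $\inte\overline D$ by $D$. Let $r\ge2$, and let $D$ be the complement in $M$ of one regular orbit, so that $D$ is not Schur complete. The proof of (i) shows that, for invariant psh $u$ and $j\in I$, the function $\hat u$ is non-decreasing in $\mathcal C$ along all $t_j$-lines but one. By continuity $u$ is Schur monotone, so \eqref{RES} is bijective for the class $P$. We do not determine which nowhere dense sets can be removed in this way.
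\end{remark}

\section{Appendix: the products of singular values}

The following lemma is not new in substance (cf. \cite{KaZa03}). We include a proof so that Theorem A does not depend on \cite{GeIa22}.

Let $\Delta_j$ be the $j$-th principal minor of $V$ (see \cite{FaKo90}). It is a homogeneous polynomial of degree $j$, equal to $z_1\cdots z_j$ on $\C^r$. It is the Jordan determinant of a contractive Peirce projection, so $|\Delta_j|\le1$ on $M$. In the tube case $|\Delta_r|=p_r$.

Moreover, $\Delta_j$ belongs to the $K$-module whose reproducing kernel on the diagonal is proportional to $E_j(\sigma_1^2,\dots,\sigma_r^2)$, where $E_j$ is the $j$-th elementary symmetric function. Hence
\begin{equation}\label{BOUND}
|\Delta_j|^2\le \mathrm{const}\cdot E_j(\sigma_1^2,\dots,\sigma_r^2).
\end{equation}

\begin{lem}\label{MINORS}
One has $p_j(z)=\max_{k\in K}|\Delta_j(k\cdot z)|$. Consequently $\log p_j$ is psh on $V$, and $\{p_r=0\}$ is analytic. In the tube case $\log p_r$ is pluriharmonic outside this set.
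\end{lem}

\begin{proof}
The maximum is at least $p_j(z)$, by (J1). For the reverse inequality fix $k\in K$, and let $q(z):=\Delta_j(k\cdot z)$ for $z\in\C^r$. Then $|q|\le1$ on the closed unit polydisk. By \eqref{BOUND}, $q$ has degree at most one in each variable. So $q(z)/(z_1\cdots z_{j-1})$ is a polynomial in $1/z_1,\dots,1/z_{j-1},z_j,\dots,z_r$, bounded by $1$ on the unit torus.

Let $\sigma_1\ge\dots\ge\sigma_r>0$ with $\sigma_j=1$. The maximum principle gives $|q(\sigma)|\le\sigma_1\cdots\sigma_{j-1}=p_j(\sigma)$. The general case follows by homogeneity and continuity. The remaining assertions follow from this formula and from the identity $|\Delta_r|=p_r$ in the tube case.
\end{proof}

\begin{thebibliography}{HuWu90}

\bibitem[AkHe04]{AkHe04} D. Akhiezer, P. Heinzner, \emph{Spherical Stein spaces}, Manuscripta Math. 114 (2004), 327--334.

\bibitem[AzLo92]{AzLo92} H. Azad, J.-J. Loeb, \emph{Plurisubharmonic functions and K\"ahlerian metrics on complexification of symmetric spaces}, Indag. Math. (N.S.) 3 (1992), 365--375.

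\bibitem[Ban79]{Ban79} V. Bangert, \emph{Analytische Eigenschaften konvexer Funktionen auf Riemannschen Mannigfaltigkeiten}, J. Reine Angew. Math. 307/308 (1979), 309--324.

\bibitem[BeDa91]{BeDa91} E. Bedford, J. Dadok, \emph{Generalized Reinhardt domains}, J. Geom. Anal. 1 (1991), 1--17.

\bibitem[Bie04]{Bie04} R. Bielawski, \emph{Prescribing Ricci curvature on complexified symmetric spaces}, Math. Res. Lett. 11 (2004), 435--441.

\bibitem[Dad82]{Dad82} J. Dadok, \emph{On the $C^\infty$ Chevalley's theorem}, Adv. Math. 44 (1982), 121--131.

\bibitem[Del20]{Del20} T. Delcroix, \emph{K\"ahler geometry of horosymmetric varieties, and application to Mabuchi's K-energy functional}, J. Reine Angew. Math. 763 (2020), 129--199.

\bibitem[DoGr60]{DoGr60} F. Docquier, H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960), 94--123.

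\bibitem[EvGa15]{EvGa15} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, revised edition, CRC Press, 2015.

\bibitem[FaKo90]{FaKo90} J. Faraut, A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem[Fel95]{Fel95} G. Fels, \emph{A differential geometric characterization of invariant domains of holomorphy}, Ann. Inst. Fourier 45 (1995), 1329--1351.

\bibitem[GeIa22]{GeIa22} L. Geatti, A. Iannuzzi, \emph{Invariant plurisubharmonic functions on non-compact Hermitian symmetric spaces}, Math. Z. 300 (2022), 57--80; arXiv:1912.03975.

\bibitem[GrRe56]{GrRe56} H. Grauert, R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956), 175--194.

\bibitem[HeSc07]{HeSc07} P. Heinzner, G. W. Schwarz, \emph{Cartan decomposition of the moment map}, Math. Ann. 337 (2007), 197--232.

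\bibitem[HuWu90]{HuWu90} A. Huckleberry, T. Wurzbacher, \emph{Multiplicity-free complex manifolds}, Math. Ann. 286 (1990), 261--280.

\bibitem[KaZa03]{KaZa03} W. Kaup, D. Zaitsev, \emph{On the CR-structure of compact group orbits associated with bounded symmetric domains}, Invent. Math. 153 (2003), 45--104.

\bibitem[Las78]{Las78} M. Lassalle, \emph{S\'eries de Laurent des fonctions holomorphes dans la complexification d'un espace sym\'etrique compact}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 167--210.

\bibitem[Loo77]{Loo77} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

\bibitem[Tim11]{Tim11} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem[Zho02]{Zho02} X. Zhou, \emph{Some results related to group actions in several complex variables}, Proc. ICM Beijing 2002, Vol. II; arXiv:math/0304337.

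\end{thebibliography}

\end{document}
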